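\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\l}{\lambda}
\def\bC{\mathbb{C}} \def\bR{\mathbb{R}} \def\bZ{\mathbb{Z}}
\def\by{\mathbf{y}} \def\bu{\mathbf{u}} \def\bz{\mathbf{z}}
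\def\fV{\mathfrak{V}} \def\fE{\mathfrak{E}} \def\sT{\mathsf{T}}

\begin{document}
\sloppy

\title[Completeness property of third order BVP]
{Completeness property of third order boundary value problems
and peculiarly complete perturbations of selfadjoint differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 34L10; Secondary 47E05, 47A55, 30D15}
\keywords{Two-point boundary value problem, completeness of root vectors,
degenerate boundary conditions, rank one perturbation, systems of exponentials}

\begin{abstract}
We solve the completeness problem for third order differential operators with
summable coefficients and arbitrary two-point boundary conditions. Apart from
initial value problems, completeness can fail only if the conditions have the
leading part
\[
 y^{(j)}(1)=\alpha\zeta^j y^{(j)}(0),\qquad j\in\{0,1,2\},\qquad \zeta=e^{\pm2\pi i/3}.
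\]
In this case the root functions are complete if and only if the exponentials
generated by the spectrum are complete, with infinite excess, in an equilateral
triangle with base $[0,1]$. For the adjoint operator the triangle is replaced
by its mirror image.

We then construct a selfadjoint third order operator with real-analytic
coefficients in which a change of one boundary condition produces a complete
operator with an incomplete adjoint. We also give explicit two-point conditions
for which the operator $y^{(12)}$ is complete and its adjoint is not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{1.1.} Consider the operator generated in $L^2[0,1]$ by a differential
expression of order $n$ and $n$ two-point boundary conditions (BC). It is a
classical problem to decide when its root functions are complete. They are
complete for Birkhoff regular BC and, more generally, when the resolvent grows
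at most polynomially along sufficiently many rays \cite{Kel71,Shk83}.
A.~A.~Shkalikov \cite{Shk76} proved completeness for irregular separated BC
involving both endpoints. For $n=2$ all nondegenerate BC give completeness
\cite[Theorem 1.3.1]{Mar86}, while for degenerate BC the answer depends on the
potential, see \cite{Mal08,Mak14}. First order systems are treated in
\cite{MalOri12,LunMal23}.

For $n\ge3$ and non-separated BC the resolvent may grow exponentially in every
direction. In this situation the results known to us concern special classes of
problems, such as $y^{(5)}$ with two-term BC \cite{Ryk22}. We are not aware of a
criterion covering all coefficients and all BC for any $n\ge3$.

\textbf{1.2.} A related question is whether an operator and its adjoint must be
complete simultaneously. We use the terminology of A.~V.~Agibalova,
A.~A.~Lunyov, M.~M.~Malamud and L.~L.~Oridoroga \cite{ALMO}.

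\begin{definition}
An operator with discrete spectrum is \textbf{complete} if its root vectors span
a dense subspace. It is \textbf{peculiarly complete} if, in addition, the closed
span of the root vectors of its adjoint has infinite codimension.
\end{definition}

The first example of this kind is due to H.~Hamburger \cite{Ham51}.
A.~Baranov and D.~Yakubovich \cite{BarYak16} found such examples among abstract
rank one perturbations of selfadjoint operators. Problem~1 of \cite{ALMO} asks
when this effect can be produced by changing the BC of a normal differential
operator. In \cite{ALMO} it is solved for $2\times2$ systems with a non-real
ratio of weights, where the unperturbed operator is normal but not selfadjoint.
For the selfadjoint Dirac and Sturm--Liouville expressions examined there,
no example was found, and for the latter it was conjectured that none exists.

\textbf{1.3.} We consider the third order expression
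\begin{equation}\label{eq:ell}
 \ell y=i\bigl((y''+py)'+qy'+ry\bigr),\qquad p,q,r\in L^1([0,1];\bC).
\end{equation}
This class is closed under taking adjoints, and for $p=0$ it consists of the
classical expressions $i(y'''+qy'+ry)$. Put $\by=\col(y,y',y''+py)$. Let $L$ be
the operator given by $\ell$ on the functions with $\by\in AC[0,1]$,
$\ell y\in L^2[0,1]$ and
\begin{equation}\label{eq:BC}
 C\by(0)+D\by(1)=0,\qquad C,D\in\bC^{3\times3},\quad \rank(C\ D)=3.
\end{equation}
If $C=0$ or $D=0$, this is an initial value problem and there are no
eigenvalues. Let $\Phi(x,\l)$ be the matrix defined by
$\by(x)=\Phi(x,\l)\by(0)$ for all solutions of $\ell y=\l y$. The eigenvalues of
$L$ are the zeros of $\Delta(\l)=\det(C+D\Phi(1,\l))$. Throughout,
\[
 \om=e^{2\pi i/3},\qquad \kappa=\frac1{2\sqrt3}.
\]

\begin{definition}
(i) Conditions \eqref{eq:BC} are \textbf{exceptional} if they can be written as
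$\by(1)=G\by(0)$, where $G$ is lower triangular with the diagonal
$(\alpha,\alpha\zeta,\alpha\zeta^2)$, $\alpha\ne0$, and $\zeta=\om$ or $\zeta=\om^{-1}$.

(ii) The function $\Delta$ is \textbf{thin on} $\bR_\pm$ if there is an entire
function $S\not\equiv0$ of order at most $1/3$ such that, for some constants $c,N$,
\begin{equation}\label{eq:thin}
 |S(\l)\Delta(\l)|\le c\,(1+|\l|)^N e^{\kappa|\l|^{1/3}},\qquad \l\in\bR_\pm .
\end{equation}
\end{definition}

Let $\mathcal E$ be the system of functions $z^me^{ikz}$, where $k$ runs over the
zeros of $\Delta(k^3)$ and $m\ge0$ is less than the multiplicity of $k$. For a
closed triangle $\sT$ let $A(\sT)$ be the subspace of $C(\sT)$ consisting of the
functions holomorphic in the interior. We say that $\mathcal E$ has
\emph{infinite excess} in $A(\sT)$ if it remains complete after the removal of
any finite number of its elements. Our main result is the following criterion.

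\begin{theorem}\label{th:main}
Let $C\ne0$ and $D\ne0$.
\begin{itemize}
\item[(i)] If the BC are not exceptional, then $\Delta\not\equiv0$ and both $L$
and $L^*$ are complete.
\item[(ii)] Let the BC be exceptional with $\zeta=\om^{\pm1}$, and let
$\Delta\not\equiv0$. Then the following statements are equivalent:
\begin{itemize}
\item[(a)] $L$ is complete;
\item[(b)] $\mathcal E$ has infinite excess in $A(\sT)$, where
$\sT=\conv\{0,1,1+\ol\zeta\}$;
\item[(c)] $\Delta$ is not thin on $\bR_\mp$.
\end{itemize}
The same holds for $L^*$, with the triangle $\conv\{0,1,1+\zeta\}$ in {\rm(b)}
and the half-line $\bR_\pm$ in {\rm(c)}.
\end{itemize}
If $L$ or $L^*$ is incomplete, the span of its root functions has infinite
codimension.
\end{theorem}

The two triangles are not translates of each other, so the criteria for $L$ and
$L^*$ need not agree. The next theorem shows that they can indeed disagree. It
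solves Problem~1 of \cite{ALMO} affirmatively for a symmetric scalar
differential operator.

\begin{theorem}\label{th:pair}
There is a real-analytic $1$-periodic function $p:\bR\to\bC$ with $p(0)=0$ such
that the formally selfadjoint expression $\ell y=i\bigl(y'''+(py)'+\ol p\,y'\bigr)$
has the following properties. The operator $T$ given by the conditions
\[
 y(1)=y(0),\qquad y'(1)=\ol\om\,y'(0),\qquad y(0)=0
\]
is selfadjoint, the operator $L$ given by the conditions
\[
 y(1)=y(0),\qquad y'(1)=\ol\om\,y'(0),\qquad y''(1)=\om\,y''(0)
\]
is peculiarly complete, and $(L-\l)^{-1}-(T-\l)^{-1}$ has rank one.
\end{theorem}

In higher order the same effect occurs with no lower order terms at all.

\begin{theorem}\label{th:12}
The operator generated in $L^2[0,1]$ by $y^{(12)}$ and the conditions
\begin{equation}\label{eq:BC12}
\begin{aligned}
 &y^{(j)}(0)=y^{(j)}(1)=0, && j\in\{0,6\},\\
 &y^{(j)}(1)=-\om^jy^{(j)}(0), && j\in\{1,2,3,4,5,7,8,9\},
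\end{aligned}
\end{equation}
is peculiarly complete. Every root function of its adjoint has zero mean value.
\end{theorem}

In particular, a two-point problem for $y^{(n)}$ may have an infinite discrete
spectrum and an incomplete system of root functions.

Part (i) of Theorem \ref{th:main} is obtained by the classical method of rays;
the new content is part (ii). For $p=q=r=0$ and diagonal $G$ the exceptional BC
give a constant determinant, and in this role they were found by
A.~M.~Akhtyamov \cite{Akh17,Akh18}. An equilateral triangle appears already in
the work of J.~W.~Hopkins \cite{Hop19}, as a domain of convergence of expansions
for $y'''$ with separated BC. The idea of reducing completeness of a rank one
perturbation to a division problem for entire functions is used in
\cite{BarYak16}. The extremal argument of Subsection \ref{ss:extr} is adapted
from the theory of weighted polynomial approximation, see
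\cite[Chapter VI]{Koo88} and \cite{BorSod98}.

Section \ref{sec:res} contains resolvent estimates and the proof of Theorem
\ref{th:main}(i), and Section \ref{sec:exc} the proof of part (ii). Theorems
\ref{th:pair} and \ref{th:12} are proved in Sections \ref{sec:pair} and
\ref{sec:12}. The facts about entire functions that we use are collected in the
Appendix.

\textbf{Notation.} For nonnegative functions of $\l$, the relation
$F_1\preceq F_2$ on a set means that $F_1\le c|\l|^NF_2$ for all large $\l$ in
this set, with some constants $c,N$. Rows and columns of $3\times3$ matrices
are numbered by $0,1,2$. We put $\Omega=\diag(1,\om,\om^2)$ and
$v_j=\col(1,\om^j,\om^{2j})$, $j\in\bZ_3$, so that $\Omega v_j=v_{j+1}$.
Further, $\sT_+$ is the triangle with vertices $\pm\frac12-i\kappa$ and
$2i\kappa$. It is equilateral, with unit side and center $0$. Finally,
\[
 h(\l)=2\kappa\Re(-\l)^{1/3}\qquad\text{(principal branch)}.
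\]
Thus $h(t)=\kappa t^{1/3}$ and $h(-t)=2\kappa t^{1/3}$ for $t\ge0$, and
$\max_{z\in\sT_+}|e^{ikz}|=e^{h(k^3)}$.

\section{Resolvent estimates. Non-exceptional boundary conditions}\label{sec:res}

\subsection{Vectors with entire resolvent}
For an operator $L$ with compact resolvent let $\fV(L)$ be the set of all $f$ for
which $u(\l)=(L-\l)^{-1}f$ extends to an entire function. This is the common
kernel of the Riesz projections of $L$, that is, the orthogonal complement of the
root vectors of $L^*$. Hence
\[
 L^*\text{ is complete}\iff\fV(L)=\{0\}.
\]
The subspace $\fV(L)$ is invariant under the resolvent and contains no
eigenvectors. So it is either trivial or infinite-dimensional, which gives the
last assertion of Theorem \ref{th:main}.

The equation $\ell y-\l y=f$ is equivalent to the system
\begin{equation}\label{eq:sys}
 \by'=\begin{pmatrix}0&1&0\\-p&0&1\\-r-i\l&-q&0\end{pmatrix}\by
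 -i\begin{pmatrix}0\\0\\f\end{pmatrix}.
\end{equation}
In particular, $\det\Phi=1$. Integration by parts gives
\begin{equation}\label{eq:Lagr}
 (\ell y,z)-(y,\ell^+z)=i\,\bz^*J\by\big|_0^1,\qquad
 J=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},
\end{equation}
where $\ell^+$ and $\bz$ correspond to the coefficients $(\ol q,\ol p,-\ol r)$
in place of $(p,q,r)$. So $L^*$ belongs to the same class of operators as $L$.

\subsection{Asymptotics of solutions}
Put $\l=i\mu^3$, $\mu_j=\om^j\mu$ and $\Lambda_\mu=\diag(1,\mu,\mu^2)$. The
substitution $\by=\Lambda_\mu\mathbf w$ turns the homogeneous system
\eqref{eq:sys} into $\mathbf w'=(\mu\Pi+\mu^{-1}B)\mathbf w$, where $\Pi
v_j=\om^jv_j$ and $B$ is bounded in $L^1$ for $|\mu|\ge1$. By Birkhoff's theorem
(see \cite[\S4]{Nai67}, \cite{SavShk20}), in each sector
$m\pi/3\le\arg\mu\le(m+1)\pi/3$ there is, for large $|\mu|$, a fundamental system
of solutions, holomorphic inside the sector, such that
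\begin{equation}\label{eq:Birk}
 \by_j(x)=e^{\mu_jx}\Lambda_\mu\bigl(v_j+O(\mu^{-1})\bigr),\qquad j\in\bZ_3,
\end{equation}
uniformly in $x$. Put $H(\l)=\sum_j\max\{\Re\mu_j,0\}$. Then $H=|\mu|$ for real
$\mu$, and $H=3\kappa|\l|^{1/3}$ for real $\l$.

\begin{lemma}\label{lem:res}
Let $f\in L^2[0,1]$ and let $|\l|$ be large.
\begin{itemize}
\item[(i)] The equation $\ell u-\l u=f$ has a solution $u^0$ with
$\|\bu^0\|_\infty\le c\|f\|$.
\item[(ii)] We have $|\Delta|\preceq e^H$. Every solution $u$ satisfying
\eqref{eq:BC} obeys $|\Delta(\l)|\,\|\bu\|_\infty\preceq e^{H(\l)}\|f\|$.
\item[(iii)] Let $\Delta\not\equiv0$, $f\in\fV(L)$ and $u(\l)=(L-\l)^{-1}f$. Then
$u(\l)$ and $u(0,\l)$ are entire of order at most $1/3$. If
$\|u(\l)\|\preceq1$ on some ray, then $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(i)} Use variation of constants with the system \eqref{eq:Birk}, and
integrate the $j$th coefficient from $0$ if $\Re\mu_j\le0$ and from $1$ otherwise.

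\textbf{(ii)} Write $u=u^0+\sum c_je^{-\max\{\Re\mu_j,0\}}y_j$. The BC become a
linear system for $c_j$ with polynomially bounded entries. The modulus of its
determinant is comparable with $|\mu|^3|\Delta|e^{-H}$. Now apply Cramer's rule.

\textbf{(iii)} The function $u$ is entire in the graph norm of $L$, so
$u(0,\l)$ is entire. The bound on the order follows from (ii) and (A1) of the
Appendix. If $\|u\|\preceq1$ on a ray, then $u$ is a polynomial by Lemma
\ref{lem:PL}. The identity $(L-\l)u=f$ forces its leading coefficient to vanish.
So $u=0$ and $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(i)}
It suffices to show that $e^{|\mu|}\preceq|\Delta|$ as $\mu\to+\infty$ or as
$\mu\to-\infty$. Indeed, by Lemma \ref{lem:res} the resolvents of $L$ and $L^*$
are then polynomially bounded on a ray, and $\fV(L)=\fV(L^*)=\{0\}$.

We use the following observation. Let $R$ be an $s\times3$ matrix of rank
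$s\in\{1,2\}$. After row operations the last nonzero entries of its rows lie in
different columns. Hence, by \eqref{eq:Birk} and the Vandermonde formula, any
$s$ of the vectors $e^{-\mu_jx}R\by_j(x)$ have determinant bounded away from zero
for large $|\mu|$. Put $\Delta_1=\det(C\by_j(0)+D\by_j(1))_{j\in\bZ_3}$. Then
$|\Delta_1|$ is comparable with $|\mu|^3|\Delta|$.

Let $\rank D=1$. We may assume that only the first row $d$ of $D$ is nonzero.
The last two rows of $C$ form a matrix $C'$ of rank two. As $\mu\to+\infty$,
\[
 \Delta_1=d\by_0(1)\cdot\det\bigl(C'\by_1(0),C'\by_2(0)\bigr)+O(\mu^N).
\]
Let $\rank D=2$. We may assume that $D$ consists of a $2\times3$ matrix $D'$
and a zero row. The last row $c$ of $C$ is nonzero. As $\mu\to-\infty$,
\[
 \Delta_1=c\by_0(0)\cdot\det\bigl(D'\by_1(1),D'\by_2(1)\bigr)
 +O(|\mu|^Ne^{|\mu|/2}).
\]
In both cases the required estimate follows. The case $\rank C\in\{1,2\}$ reduces
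to these by the change $x\mapsto1-x$.

It remains to consider $\by(1)=G\by(0)$ with an invertible $G$. Up to a constant
factor, with $\Phi=\Phi(1,\l)$,
\begin{equation}\label{eq:DeltaG}
 \Delta=\det(\Phi-G)=1-\tr(G\Phi^{-1})+\det G\cdot\tr(G^{-1}\Phi)-\det G .
\end{equation}
By \eqref{eq:Birk},
$\Phi^{\pm1}=\frac13\sum_je^{\pm\mu_j}\Lambda_\mu(v_jv_j^*+O(\mu^{-1}))\Lambda_\mu^{-1}$.
Therefore, as $\mu\to\pm\infty$,
\[
 \Delta=c_\pm e^{|\mu|}\sum_{m,l}(G^{\mp1})_{ml}\,\mu^{l-m}\bigl(1+O(\mu^{-1})\bigr)
 +O(|\mu|^Ne^{|\mu|/2}),\qquad c_\pm\ne0.
\]
So the estimate holds unless, in both $G$ and $G^{-1}$, the highest nonzero
diagonal has zero sum. Suppose this is so. Then $G_{02}=(G^{-1})_{02}=0$, whence
$G_{01}G_{12}=0$. Since $G_{01}+G_{12}=0$, the matrix $G$ is lower triangular, and
$\tr G=\tr G^{-1}=0$. Its diagonal entries are thus the three cube roots of
$\det G$, and the BC are exceptional. \qed

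\section{Exceptional boundary conditions}\label{sec:exc}

Until the last subsection we assume that the BC are exceptional with
$\zeta=\om$, and that $\Delta=\det(\Phi(1,\l)-G)\not\equiv0$.

\subsection{An auxiliary problem}
Let $U_0,U_1,U_2$ be the components of $U(y)=\by(1)-G\by(0)$. Let
$\varphi_0,\varphi_1,\varphi_2$ be the solutions corresponding to the columns of
$\Phi$. Put
\[
 \wh y(x,\l)=\det\begin{pmatrix}U_0(\varphi_l)\\U_1(\varphi_l)\\\varphi_l(x)\end{pmatrix}_{l=0,1,2},
 \qquad A(\l)=\wh y(0,\l).
\]
The function $\wh y$ solves $\ell y=\l y$, is entire in $\l$, and satisfies
\begin{equation}\label{eq:yhat}
 U_0(\wh y)=U_1(\wh y)=0,\qquad U_2(\wh y)=\Delta .
\end{equation}
The function $A$ is the characteristic determinant of the problem
$U_0(y)=U_1(y)=y(0)=0$. The next lemma exhibits the asymmetry between the two
half-lines.

\begin{lemma}\label{lem:aux}
The function $A\not\equiv0$ has two sequences of distinct zeros
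\[
 t_n^\pm=\pm\bigl(2\pi n+\gamma_\pm+o(1)\bigr)^3,\qquad n\ge n_0,\quad\gamma_\pm\in\bC,
\]
and the following holds for solutions $u$ of $\ell u-\l u=f$.
\begin{itemize}
\item[(i)] For $\l\in\bR_+\cup\{t_n^+\}$ we have
$\|\bu\|_\infty\preceq|u(0)|+|U(u)|+\|f\|$.
\item[(ii)] If $\l\in\{t_n^-\}$ and $U_0(u)=U_1(u)=0$, then $|u(0)|\preceq\|f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=ik$, so that $\l=k^3$, and let $k$ lie in a fixed horizontal strip. Then
$z=e^\mu$ stays in a compact annulus. As $\Re k\to+\infty$, the solution $y_2$
grows and $y_1$ decays; as $\Re k\to-\infty$, their roles are exchanged. Divide
the growing solution by $e^{\mu_j}$, and let $y$ be the combination of the
resulting three solutions with coefficients $c=(c_0,c_1,c_2)$. Since
$\Lambda_\mu^{-1}G\Lambda_\mu=\alpha\Omega+O(\mu^{-1})$, formula \eqref{eq:Birk}
gives, up to errors $o(|c|)$,
\begin{align}
 \Lambda_\mu^{-1}U(y)&=zc_0v_0-\alpha c_0v_1+(c_2-\alpha c_1)v_2,&
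 y(0)&=c_0+c_1,\label{eq:plus}\\
 \Lambda_\mu^{-1}U(y)&=(zc_0-\alpha c_2)v_0+(c_1-\alpha c_0)v_1,&
 y(0)&=c_0+c_2,\label{eq:minus}
\end{align}
as $\Re k\to+\infty$ and $\Re k\to-\infty$, respectively. Hence the determinant
of the three forms $U_0,\mu^{-1}U_1,y(0)$ is a nonzero constant multiple of
$z+\alpha\om^2+o(1)$ in the first case and of $z+\alpha+o(1)$ in the second.
Rouch\'e's theorem, in a sufficiently wide strip, gives the zeros $t_n^\pm$.

\textbf{(i)} The vectors $v_0,v_1,v_2$ form a basis, so \eqref{eq:plus} implies
$|c|\le\mathrm{const}\cdot(|y(0)|+|U(y)|)$. Apply this to $y=u-u^0$, where $u^0$
is from Lemma \ref{lem:res}(i).

\textbf{(ii)} The first two components of $v_0$ and $v_1$ form a basis of
$\bC^2$. So by \eqref{eq:minus} the map $c\mapsto(U_0(y),\mu^{-1}U_1(y))$ is onto
and has a uniformly bounded right inverse. Correcting $u^0$, we get a solution
$u^1$ with $U_0(u^1)=U_1(u^1)=0$ and $\|\bu^1\|_\infty\preceq\|f\|$. The kernel of
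the map is one-dimensional. Since $A(t_n^-)=0$, it is spanned by a solution
vanishing at $0$. Thus $u(0)=u^1(0)$.
\end{proof}

\subsection{An extremal problem}\label{ss:extr}
The following proposition allows us to ``divide'' by a canonical product a
function which is merely bounded at its zeros.

\begin{proposition}\label{prop:extr}
Let $S$ be a transcendental entire function of order at most $1/3$ such that
\begin{equation}\label{eq:Scond}
 |S|\preceq1\ \text{ on }\{t_n^-\},\qquad
 |S(t)\Delta(t)|\preceq e^{3\kappa t^{1/3}}\ \text{ on }\bR_+ .
\end{equation}
Then $\Delta$ is thin on $\bR_+$.
\end{proposition}

\begin{proof}
Note that $S$ has infinitely many zeros. Dividing out finitely many of them, we
can gain any power of $|\l|$ in \eqref{eq:Scond}.

\textbf{(i)} \emph{Passing to a real sequence.} Choose $\gamma\ge0$ with
$\gamma-\Re\gamma_-\notin2\pi\bZ$, and put $\tau_n=(2\pi n+\gamma)^3$, $n\ge1$. Let
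\[
 E(\l)=\prod_{n\ge1}(1+\l/\tau_n),\qquad A_-(\l)=\prod_{n\ge n_0}(1-\l/t_n^-).
\]
By Lemma \ref{lem:prod} both products behave like $e^{h(-\l)}$, up to powers of
$|\l|$. So we may assume that the numbers $b_n=E(t_n^-)S(t_n^-)/A_-'(t_n^-)$ are
absolutely summable. The function
\[
 \wt S(\l)=\frac{E(\l)S(\l)}{A_-(\l)}-\sum_n\frac{b_n}{\l-t_n^-}
\]
is entire, and its order is at most $1/3$ by (A1). It is bounded on
$\{-\tau_n\}$. On $\bR_+$ we have $|\wt S|\preceq|S|+1$ and
$|S|\preceq|\wt S|+1$. The second inequality and Lemma \ref{lem:PL} show that
$\wt S$ is transcendental. The first one and Lemma \ref{lem:res}(ii) show that
$|\wt S\Delta|\preceq e^{3\kappa t^{1/3}}$ on $\bR_+$.

\textbf{(ii)} \emph{The extremal function.} Let $\mathcal K$ be the set of entire
functions $\phi$ of order at most $1/3$ such that
\[
 \phi(0)=1,\qquad|\phi(-\tau_n)|\le c/n\ \ (n\ge1),\qquad
 |\phi(t)\Delta(t)|\le ce^{3\kappa t^{1/3}}\ \ (t\ge0).
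\]
Dividing out zeros of $\wt S$, we see that $\mathcal K\ne\emptyset$ for large
$c$. By Lemma \ref{lem:PL}, $|\phi\Delta|\le ce^{3h}$ in $\bC$ for
$\phi\in\mathcal K$. Hence $\mathcal K$ is compact with respect to locally uniform
convergence. Let $\phi$ minimize $\int_0^1|\phi|^2dt$ over $\mathcal K$.

All zeros of $\phi$ are real. Otherwise we could replace a factor $1-\l/z$ by
$1-\l\Re(1/z)$, which has a smaller modulus on $\bR\setminus\{0\}$.

Each segment $[-\tau_{n+1},-\tau_n]$ contains at most one zero of $\phi$,
counting multiplicity. Indeed, suppose that it contains two zeros $x_1,x_2$, and
put
\[
 \phi_\eps=(1-\eps R)\phi,\qquad R(\l)=\frac{\l^2}{(\l-x_1)(\l-x_2)}.
\]
The function $R$ is positive and bounded on $(0,\infty)$ and on
$\{-\tau_m\}\setminus\{x_1,x_2\}$. At $x_1$ and $x_2$ we have $\phi_\eps=O(\eps)$.
So for small $\eps>0$ the function $\phi_\eps$ lies in $\mathcal K$ and has a
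smaller integral, a contradiction.

Write $\phi=\phi_+\phi_-$, where $\phi_+$ and $\phi_-$ are the canonical products
over the positive and the negative zeros. Since $\phi_+\ge1$ on $\bR_-$, we have
$\phi_-(-\tau_n)\to0$. As $\phi_-(0)=1$, the function $\phi_-$ is transcendental.
The location of its zeros gives $\phi_-\preceq E$ on $\bR_+$.

\textbf{(iii)} \emph{The reverse estimate $E\preceq\phi_-$ holds on $\bR_+$.} Write
\[
 \frac{\phi_-(\l)}{E(\l)}=P(\l)+\sum_n\frac{r_n}{\l+\tau_n},\qquad
 r_n=\frac{\phi_-(-\tau_n)}{E'(-\tau_n)}.
\]
By Lemma \ref{lem:prod}, $|r_n|\le c\,n^{-2}\tau_n^Ne^{-\kappa\tau_n^{1/3}}$ for
some integer $N$. The function $P$ is entire of order at most $1/3$ and
polynomially bounded on $\bR_+$, so it is a polynomial. If $P\ne0$, or if one of
the moments $\sum r_n\tau_n^m$ is nonzero, then $\phi_-/E$ is asymptotic on
$\bR_+$ to a nonzero multiple of a power of $\l$, and the claim follows.

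Suppose that $P$ and all the moments vanish. Then, for every integer $m\ge0$,
\[
 \phi_-(\l)=\sum_nr_n\Bigl(\frac{-\tau_n}{\l}\Bigr)^m\frac{E(\l)}{\l+\tau_n}.
\]
For $\l=-s^3$ with large $s>0$ choose $m$ so that $M:=m+N=\lfloor\kappa s/3\rfloor$.
Then
\[
 \sup_{\sigma>0}\sigma^{3M}e^{-\kappa\sigma}=(3M/\kappa)^{3M}e^{-3M}\le s^{3M}e^{3-\kappa s},
\]
whence $\sum|r_n|(\tau_n/s^3)^m\le c'\,s^{3N}e^{-\kappa s}$. By Lemma
\ref{lem:prod}, $|E(\l)/(\l+\tau_n)|\preceq e^{\kappa s}$ uniformly in $n$. So
$\phi_-$ is polynomially bounded on $\bR_-$ and must be a polynomial. This
contradiction proves the claim.

Consequently $|\phi_+(t)\Delta(t)|\preceq e^{3\kappa t^{1/3}}/E(t)\preceq
e^{\kappa t^{1/3}}$ on $\bR_+$, which is \eqref{eq:thin}.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:crit}
We have $\fV(L)\ne\{0\}$ if and only if $\Delta$ is thin on $\bR_+$.
\end{proposition}

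\begin{proof}
\textbf{(i) Necessity.} Let $0\ne f\in\fV(L)$, $u(\l)=(L-\l)^{-1}f$ and
$S(\l)=u(0,\l)$. By Lemmas \ref{lem:res} and \ref{lem:aux}(ii), $S$ has order at
most $1/3$ and satisfies \eqref{eq:Scond}. If $S$ were a polynomial, Lemma
\ref{lem:aux}(i) would give $\|u\|\preceq1$ on $\bR_+$, and so $f=0$. Hence
Proposition \ref{prop:extr} applies.

\textbf{(ii) Sufficiency.} Let $S$ satisfy \eqref{eq:thin} on $\bR_+$. By Lemma
\ref{lem:PL}, $|S\Delta|\preceq e^h$ in $\bC$. Let
$A_+(\l)=\prod_{n\ge n_0}(1-\l/t_n^+)$, and let $P$ be a polynomial of large
degree whose zeros are simple and different from the $t_n^+$. Put
\[
 w(x,\l)=\frac{S(\l)\,\wh y(x,\l)}{A_+(\l)P(\l)}.
\]
Let $z_m$ be the zeros of $A_+P$, and let $w_m$ be the residue of $w$ at $z_m$.
Then $\ell w_m=z_mw_m$.

Since $\wh y(0,t_n^+)=0$, Lemma \ref{lem:aux}(i) and \eqref{eq:yhat} give
$\|\wh\by\|_\infty\preceq|\Delta|$ on $\{t_n^+\}$. By Lemma \ref{lem:prod},
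$|S\Delta/A_+'|\preceq1$ on the same sequence. So, if $\deg P$ is large enough,
$\sum(1+|z_m|)\|\mathbf w_m\|_\infty<\infty$. The function
\[
 u(\l)=w(\cdot,\l)-\sum_m\frac{w_m}{\l-z_m}
\]
is therefore entire and satisfies
\[
 (\ell-\l)u(\l)=\sum_mw_m=:f,\qquad U_0(u)=U_1(u)=0.
\]
Moreover,
\[
 U_2(u(\l))=\frac{S(\l)\Delta(\l)}{A_+(\l)P(\l)}-\sum_m\frac{U_2(w_m)}{\l-z_m}.
\]
For large $\deg P$ this entire function is bounded outside the unit discs
centered at the $z_m$, by Lemma \ref{lem:prod}, and tends to zero along $i\bR$.
Hence it vanishes identically. Thus $u(\l)=(L-\l)^{-1}f$ and $f\in\fV(L)$.

Suppose that $f=0$. Then $u\equiv0$, and $w(0,\l)$ is bounded at infinity along
$i\bR$. So the entire function $SA/A_+=P\,w(0,\cdot)$ is a polynomial, by Lemma
\ref{lem:PL}. This is impossible, because it is nonzero and vanishes at all
$t_n^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(ii)}]
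Complex conjugation turns $L$ into $-\wt L$, where $\wt L$ has the coefficients
$\ol p,\ol q,\ol r$, the matrix $\ol G$ and the determinant
$\ol{\Delta(-\ol\l)}$. Together with Proposition \ref{prop:crit} this shows that,
for $\zeta=\om^{\pm1}$, the operator $L^*$ is complete if and only if $\Delta$ is
not thin on $\bR_\pm$.

By \eqref{eq:Lagr}, the adjoint BC are $\bz(1)=J(G^*)^{-1}J\bz(0)$. They are
exceptional, with $\ol\zeta$ in place of $\zeta$. The fundamental matrix of
$\ell^+z=\ol\l z$ is $J(\Phi(x,\l)^*)^{-1}J$, so the determinant of $L^*$ is a
constant multiple of $\ol{\Delta(\ol\l)}$. Applying the previous statement to
$L^*$, we get (a)$\iff$(c).

Translating the triangle does not affect (b), and the two triangles of the
theorem are translates of $\sT_+$ and $-\sT_+$; the upper one is a translate of
$\sT_+$. By symmetry it remains to show that $\Delta$ is thin on $\bR_+$ if and
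only if $\mathcal E$ does not have infinite excess in $A(\sT_+)$. If the spectrum
is finite, then $\Delta$ is a polynomial and both statements hold. So assume that
it is infinite.

Let $\Delta$ be thin. Dividing $S(k^3)\Delta(k^3)$ by finitely many linear
factors, we get an entire function $g\not\equiv0$ with
$|g(k)|\le c(1+|k|)^{-2}e^{h(k^3)}$. By (A2), applied on the normals to the
sides of $\sT_+$, we have $g(k)=\oint_{\partial\sT_+}e^{ikz}\psi(z)\,dz$ with a
continuous $\psi$. This nonzero functional annihilates all but finitely many
elements of $\mathcal E$.

Conversely, let a nonzero functional $\nu$ on $A(\sT_+)$ have this property.
Since polynomials are dense in $A(\sT_+)$, the function $g(k)=\nu(e^{ikz})$ is not
identically zero, and $|g(k)|\le ce^{h(k^3)}$. For some polynomial $P\neq0$ the quotient
$P(k)g(k)/\Delta(k^3)$ is entire of exponential type. Write it as
$\sum_{j=0}^2k^jS_j(k^3)$. Averaging over the rotations $k\mapsto\om^lk$ gives
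$|S_j\Delta|\preceq e^h$ for each $j$, and some $S_j$ is nonzero.
\end{proof}

\section{Completeness property under rank one perturbations of a selfadjoint operator}
\label{sec:pair}

To apply the criterion we need operators with a prescribed determinant. For the
Sturm--Liouville operator with degenerate BC an inverse problem of this kind was
solved in \cite{Mak14b}.

\begin{proposition}\label{prop:inv}
Let $g$ be entire, with $|g(\l)|\le ce^{a|\l|^{1/3}}$ for some $a\in(0,1/2)$. For
every sufficiently small $\delta>0$ there is a real-analytic $1$-periodic function
$p$ with $p(0)=0$ such that, for $q=\ol p$ and $r=0$, the matrix
$M(\l)=\Omega\Phi(1,\l)$ satisfies
\[
 \tr M=\delta g,\qquad\tr M^{-1}=0 .
\]
\end{proposition}

\begin{proof}
Let $z_0=(\om-1)^{-1}=-\frac12-i\kappa$. We identify $[0,1]$ with the base
$[z_0,\om z_0]$ of $\sT_+$ by $z=z_0+x$, and fix $\theta\in(2a,1)$. Call a function
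\emph{covariant} if $\psi(\om z)=\om\psi(z)$. Let $\fE$ be the space of covariant
functions which are holomorphic outside $\theta\sT_+$, vanish at infinity, and
belong to the Hardy space $H^2$ of the half-plane $\Im z<-\theta\kappa$. The three
rotations of this half-plane cover the exterior of $\theta\sT_+$, so $\fE$ is a
Hilbert space with the $H^2$ norm. At any fixed positive distance from
$\theta\sT_+$ we have $|\psi|\le c\|\psi\||z|^{-2}$ and
$|\psi'|\le c\|\psi\||z|^{-3}$.

\textbf{(i)} \emph{The coefficients.} Let $\Gamma=\bZ+\om\bZ$. For $\chi\in\fE$ put
\[
 \mathcal P\chi(z)=\chi(z)+\sum_{\gamma\in\Gamma\setminus\{0\}}
 \bigl(\chi(z-\gamma)-\chi(-\gamma)\bigr).
\]
The series converges absolutely, as for the Weierstrass function. Its sum is
holomorphic outside $\theta\sT_++\Gamma$, is covariant, and is $\Gamma$-periodic
by telescoping along the rows of $\Gamma$. Let $F^\#(z)=\ol{F(\ol z-2i\kappa)}$
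denote the reflection of a function in the line containing the base. Since
$(\om-1)\cdot2i\kappa\in\Gamma$, this operation preserves the class of covariant
$\Gamma$-periodic functions.

Given $\psi=(\psi_1,\psi_2)\in\fE^2$, define $\chi_1,\chi_2\in\fE$ by
$\chi_1+\om\chi_2=\psi_1$ and $\chi_1+\ol\om\chi_2=\psi_2$, and set
\[
 p=\mathcal P\chi_1+(\mathcal P\chi_2)^\#,\qquad q=p^\#.
\]
The triangles $\sT_++\Gamma$ and their reflections tile the plane. Hence $p$ and
$q$ are analytic on the line of the base, and $q=\ol p$ there. Also
$p(z_0)=p(\om z_0)=\om p(z_0)$, so $p(z_0)=0$. The functions $p+\om q-\psi_1$ and
$p+\ol\om q-\psi_2$ are holomorphic in a neighborhood of $\sT_+$. The map
$\psi\mapsto(p,q)$ is real-linear and bounded from $\fE^2$ to $L^2$ on the base
of $\theta\sT_+$.

\textbf{(ii)} \emph{Moving the interval.} Consider the homogeneous system
\eqref{eq:sys} in the complex domain, and let $\Phi(z',z)$ be its transfer matrix
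along the segment from $z$ to $z'$. Covariance of $p$ and $q$ means that
$\Omega\Phi(\om z',\om z)\Omega^{-1}=\Phi(z',z)$. Put
$M_t=\Omega\Phi(\om tz_0,tz_0)$ for $\theta\le t\le1$. If $t>\theta$, the
coefficients are holomorphic in the trapezoid between the bases of $t\sT_+$ and
$\sT_+$. Therefore
\[
 M=M_1=\Phi(z_0,tz_0)\,M_t\,\Phi(z_0,tz_0)^{-1}.
\]
As $t\downarrow\theta$, the coefficients converge in $L^2$ on the bases, and
$M_t\to M_\theta$. Thus $\tr M^{\pm1}=\tr M_\theta^{\pm1}$.

\textbf{(iii)} \emph{Expansion of the traces.} Expand $M_\theta^{\pm1}$ into the
series of successive approximations with respect to $p$ and $q$. The unperturbed
fundamental matrix is
$\Phi_0(x)=\frac13\sum_je^{\mu_jx}\Lambda_\mu v_jv_j^*\Lambda_\mu^{-1}$, and
$v_l^*\Omega v_j=3\delta_{l,j+1}$. So the terms of degree zero have zero trace.
With $z=\theta z_0+x$, the term of degree one in $\tr M_\theta$ is
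\[
 -\sum_j\frac1{3\mu_j}\int_0^\theta(p+\om q)\,e^{\mu_j(\theta-x)+\mu_{j+1}x}dx
 =-\frac1{3\mu}\oint_{\partial(\theta\sT_+)}(p+\om q)\,e^{(\om-1)\mu z}dz .
\]
Here we used covariance to pass from the base to the other two sides. The term of
degree one in $\tr M_\theta^{-1}$ is computed in the same way. By Cauchy's theorem
these two terms equal
\[
 \mathcal F_1\psi_1=-\frac1{3\mu}\oint\psi_1e^{(\om-1)\mu z}dz,\qquad
 \mathcal F_2\psi_2=\frac1{3\om\mu}\oint\psi_2e^{(1-\om)\mu z}dz,
\]
where the integrals are over a large circle. Write
\[
 \tr M=\mathcal F_1\psi_1+N_1(\psi),\qquad\tr M^{-1}=\mathcal F_2\psi_2+N_2(\psi).
\]
All terms here belong to the class $\mathcal G$ of entire functions of $\l$ that
are $O(e^{b|\l|^{1/3}})$ for some $b$. For $F\in\mathcal G$ put
\[
 \|F\|_j^2=\int_0^\infty\bigl|F\bigl((-1)^jis^3\bigr)\bigr|^2(1+s)^2e^{-\theta s}ds,
 \qquad j\in\{1,2\}.
\]
Let $\mu=-s\le0$, and conjugate all matrices by $\Lambda_{1+s}$. Then
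$\|\Phi_0(x)\|\le ce^{sx/2}$ for $x\in[0,1]$, and the perturbation is bounded by
$c(|p|+|q|)/(1+s)$. The term of degree $m$ in $\tr M_\theta$ is thus the diagonal
value of a real $m$-linear form in $\psi$ of norm at most
$c^m(1+s)^{-m}e^{\theta s/2}$. The same holds for $\tr M_\theta^{-1}$ when
$\mu=s$. Summing over $m\ge2$, we obtain, for small $\psi,\psi'$,
\begin{equation}\label{eq:Lip}
 \|N_j(\psi)-N_j(\psi')\|_j\le c\,(\|\psi\|+\|\psi'\|)\,\|\psi-\psi'\|,\qquad N_j(0)=0.
\end{equation}

\textbf{(iv)} \emph{Inversion.} We use the Paley--Wiener argument for polygons,
cf.\ \cite[Appendix I]{Lev80}. Let $F\in\mathcal G$ and $\|F\|_1<\infty$. Regard
$-3\mu F(i\mu^3)$ as an entire function of $w=(\om-1)\mu$, and let $2\pi i\,\psi$
be its Borel transform. Then $\psi$ is covariant and $\mathcal F_1\psi=F$. The
point $w=it$ corresponds to $\mu^3=-s^3$ with $s=t/\sqrt3$, and
$\theta\kappa t=\theta s/2$. So (A2) on the ray $w=it$ and Plancherel's theorem
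show that $\psi\in H^2(\Im z<-\theta\kappa)$, with norm at most $c\|F\|_1$. By
covariance $\psi$ continues to the other two half-planes. Thus
$\mathcal J_1F:=\psi\in\fE$. In the same way we get a linear right inverse
$\mathcal J_2$ of $\mathcal F_2$ with $\|\mathcal J_2F\|\le c\|F\|_2$.

Since $2a<\theta$, we have $\|g\|_1<\infty$. By \eqref{eq:Lip}, for small $\delta$
the map
\[
 \psi\mapsto\bigl(\mathcal J_1(\delta g-N_1(\psi)),\,-\mathcal J_2N_2(\psi)\bigr)
\]
is a contraction of a small closed ball of $\fE^2$ into itself. Its fixed point
gives the required function $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pair}]
Apply Proposition \ref{prop:inv} with $a=1/3$ and
\begin{equation}\label{eq:g}
 g(\l)=e^{ak}+e^{a\om k}+e^{a\om^2k},\qquad k^3=\l .
\end{equation}
Since $p(0)=p(1)=0$, the conditions defining $L$ read $\by(1)=\Omega^{-1}\by(0)$.
They are exceptional with $\zeta=\om^{-1}$. By \eqref{eq:DeltaG},
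$\Delta=\tr M-\tr M^{-1}=\delta g$. As $t\to+\infty$,
\[
 g(t)\sim e^{at^{1/3}},\qquad|g(-t)|\le3e^{at^{1/3}/2},\qquad\text{and}\quad
 \frac a2<\kappa<a .
\]
So $\Delta$ is thin on $\bR_-$, with $S=1$. It is not thin on $\bR_+$, because a
function $S$ satisfying \eqref{eq:thin} there would tend to zero along $\bR_+$ and
vanish by Lemma \ref{lem:PL}. By Theorem \ref{th:main}, $L$ is peculiarly complete.

The three conditions defining $T$ annihilate the boundary form \eqref{eq:Lagr},
so $T=T^*$. The range of the resolvent difference consists of solutions of
$\ell y=\l y$ satisfying the two conditions common to $T$ and $L$. For $\l$ in the
resolvent set of $T$ these solutions form a one-dimensional space. Since $L\ne T$,
the rank equals one.
\end{proof}

\begin{remark}
All four combinations of completeness and incompleteness of $L$ and $L^*$ occur
for the BC of Theorem \ref{th:pair}, with formally selfadjoint analytic
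expressions and infinite spectrum. If $g$ is replaced by $g(-\l)$, then $L^*$ is
peculiarly complete. For $g(\l)+g(-\l)$ both operators are complete. For
\eqref{eq:g} with $0<a<\kappa$ neither is.
\end{remark}

\section{An example with constant coefficients}\label{sec:12}

In this section $L$ is the operator of Theorem \ref{th:12}, $\eps=e^{i\pi/6}$ and
$\eta=\eps^2=1+\om$. Integration by parts shows that $L^*$ is given by
$u^{(12)}$ and the conditions
\begin{equation}\label{eq:BC12*}
 u(0)=u'(0)=0,\qquad u^{(m)}(1)=-\om^{11-m}u^{(m)}(0),\quad
 0\le m\le10,\ m\ne5 .
\end{equation}
We write $K(\varphi)$ for the conjugate diagram of an entire function $\varphi$ of
exponential type, see (A2).

\begin{lemma}\label{lem:orbit}
Let $\varphi=\sum\varphi_m\rho^m$ have exponential type $R>0$. Suppose that the
two subseries with $m\equiv10$ and with $m\equiv11\pmod{12}$ have type less than
$R$. Then there is $z_0$ with $|z_0|=R$ such that $K(\varphi)$ contains at least
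three of the twelve points $\eps^lz_0$.
\end{lemma}

\begin{proof}
The Borel transform $\psi$ of $\varphi$ has a singular point $z_0$ with
$|z_0|=R$. By assumption the sums $\sum_{l=0}^{11}\psi(\eps^lz)$ and
$\sum_{l=0}^{11}\eps^{-l}\psi(\eps^lz)$ are regular at $z_0$. Suppose that $\psi$
is regular at all points of the orbit other than $z_0$ and one point
$\eps^lz_0\ne z_0$. Then $\psi(z)+\psi(\eps^lz)$ and
$\psi(z)+\eps^{-l}\psi(\eps^lz)$ are regular at $z_0$. Hence so is $\psi$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:uniq}
Let $f\in L^2[0,1]$. Suppose that $u(x,\l)$ solves $u^{(12)}-\l u=f$, satisfies
\eqref{eq:BC12*}, and that its boundary values are entire in $\l$ and of
exponential type in $\rho$, where $\l=\rho^{12}$. Then $f=0$ and $u\equiv0$.
\end{proposition}

\begin{proof}
Put $W(x,\rho)=\sum_{m=0}^{11}(-\rho)^{11-m}u^{(m)}(x,\rho^{12})$, and let
$a(\rho)=W(0,\rho)$, $b(\rho)=W(1,\rho)$. Since $W'=-\rho W+f$,
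\[
 e^\rho b(\rho)-a(\rho)=\wh f(\rho):=\int_0^1e^{\rho x}f(x)\,dx .
\]
By \eqref{eq:BC12*}, the Taylor coefficients $a_m$ vanish for
$m\equiv10,11\pmod{12}$, and $\Theta(\rho):=b(\rho)+a(\om\rho)$ is a function of
$\rho^6$. Thus
\begin{equation}\label{eq:func}
 a(\rho)+e^\rho a(\om\rho)=e^\rho\Theta(\rho)-\wh f(\rho).
\end{equation}
Add the equations \eqref{eq:func} at the points $\rho,\om\rho,\om^2\rho$ with the
weights $1,-e^\rho,e^{\eta\rho}$. This gives
\begin{equation}\label{eq:a}
 2a(\rho)=\bigl(e^\rho-e^{\eta\rho}+1\bigr)\Theta(\rho)-F(\rho),
\end{equation}
where $F(\rho)=\wh f(\rho)-e^\rho\wh f(\om\rho)+e^{\eta\rho}\wh f(\om^2\rho)$.
Note that $K(F)\subset\sT:=\conv\{0,1,\eta\}$, so $F$ has type at most $1$.

\textbf{(i)} \emph{$\Theta$ has zero type.} Suppose not, and put
$\varphi=e^\rho\Theta$. Then $K(\varphi)=1+K(\Theta)$, and $K(\Theta)$ is
invariant under the rotation by $\pi/3$. So every point of $K(\varphi)$ of maximal
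modulus $R$ has the form $1+z$ with $z\ne0$ and $|\arg z|\le\pi/6$. Hence $R>1$,
and all such points lie in the open angle $|\arg|<\pi/6$. This angle contains at
most two points of any orbit $\{\eps^lz_0\}$. On the other hand,
\eqref{eq:a} reads $2a=\varphi(\rho)-\varphi(\eta\rho)+\Theta-F$. So
$(1-\eta^m)\varphi_m=F_m$ for $m\equiv10,11\pmod{12}$, and $\eta^m\ne1$ for these
$m$. This contradicts Lemma \ref{lem:orbit}.

\textbf{(ii)} \emph{$a$ has zero type.} By (i) and \eqref{eq:a},
$K(a)\subset\sT$. Suppose that $a$ has type $R>0$. The triangle $\sT$ lies in the
angle $0\le\arg z\le\pi/3$. By Lemma \ref{lem:orbit}, $K(a)$ therefore contains
the points $R$, $R\eps$ and $R\eta$. As $R\eps\in\sT$, we get $R\le\sqrt3/2$.
By \eqref{eq:func} and the equality $1+\om\sT=\sT$,
\[
 K(a)\subset\conv\bigl([0,1]\cup(1+\om K(a))\bigr),\qquad
 1+\om K(a)\subset\sT\cap\{|z-1|\le R\}.
\]
The last set misses the side $[0,\eta]$ if $R<\sqrt3/2$, and meets it only at
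$\eta/2$ if $R=\sqrt3/2$. So the convex hull meets this side only at $0$ in the
first case, and within $[0,\eta/2]$ in the second. In neither case does it contain
$R\eta$, a contradiction.

Thus $a$ and $b$ have zero type. The Borel transform $\int_0^1f(x)(z-x)^{-1}dx$ of
$\wh f=e^\rho b-a$ then continues holomorphically to $\bC\setminus\{0,1\}$. Hence
$f=0$. Now $a=e^\rho b$ forces $a=b=0$, and so $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:12}]
\textbf{(i)} \emph{Completeness of $L$.} The entries of the characteristic matrix
of $L^*$ are entire in $\l$ and of exponential type in $\rho$. If its determinant
vanished identically, its minors would give a nonzero entire family of solutions
with $f=0$, contrary to Proposition \ref{prop:uniq}. So $L^*$ and $L$ have
discrete spectrum. Let $f\in\fV(L^*)$. By Cramer's rule and (A1), the function
$u=(L^*-\l)^{-1}f$ satisfies the assumptions of Proposition \ref{prop:uniq}.
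Hence $f=0$, and $L$ is complete.

\textbf{(ii)} \emph{Incompleteness of $L^*$.} Put $E_l=e^{\eta^l\rho}$,
$l\in\bZ_6$, and
\[
 y(x,\nu)=\frac16\sum_{l\in\bZ_6}c_l\,e^{\eta^l\rho x},\qquad
 c_l=1+E_{l+3}-E_{l+2},\qquad\nu=\rho^6 .
\]
This function is entire in $\nu$, solves $y^{(6)}=\nu y$, and $y(x,0)=1$. From
$E_lE_{l+3}=1$ and $E_lE_{l+2}=E_{l+1}$ we get $c_lE_l+c_{l-2}=2$. Also
$\sum c_l=6$. It follows that
\[
 y(0,\nu)=y(1,\nu)=1,\qquad y^{(j)}(1,\nu)=-\om^jy^{(j)}(0,\nu),\quad1\le j\le5 .
\]
Write $y=\sum_{m\ge0}\nu^mu_m(x)$. Then $u_0=1$ and $u_m^{(6)}=u_{m-1}$. For
$m\ge1$ the function $u_m$ vanishes at both endpoints and satisfies the same five
conditions on the derivatives. Therefore the entire function
$u(\l)=\sum_{m\ge0}\l^mu_{2m+2}$ satisfies \eqref{eq:BC12} and
$u^{(12)}-\l u=1$. So $1\in\fV(L)$. Thus all root functions of $L^*$ are
orthogonal to the constants, and $\dim\fV(L)=\infty$.
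\end{proof}

\begin{remark}
Powers of the operators from Theorems \ref{th:pair} and \ref{th:12} have the same
root vectors as the operators themselves. They give peculiarly complete two-point
problems for formally selfadjoint expressions of every order divisible by $3$, and
for $y^{(n)}$ with $n$ divisible by $12$. We do not know the least $n$ for which
$y^{(n)}$ admits such a problem. We also do not have an analogue of Theorem
\ref{th:main} for $n\ge4$.
\end{remark}

\section{Appendix. Entire functions}

The following two facts can be found in \cite[Chapter I]{Lev80}.

\textbf{(A1)} If the quotient of two entire functions of order at most $\varrho$ is
entire, its order is at most $\varrho$. The same is true for functions of
exponential type. A transcendental entire function of order less than one has
infinitely many zeros.

\textbf{(A2)} Let $\varphi=\sum\varphi_mw^m$ be of exponential type. Its Borel
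transform $\psi(z)=\sum m!\,\varphi_mz^{-m-1}$ is holomorphic outside a smallest
convex compact set $K(\varphi)$, and the type of $\varphi$ equals
$\max_{z\in K(\varphi)}|z|$. We have
\[
 \varphi(w)=\frac1{2\pi i}\oint\psi(z)e^{wz}dz,\qquad
 \psi(z)=\int_0^{\infty e^{i\vartheta}}\varphi(w)e^{-wz}dw .
\]
The second formula continues $\psi$ to the half-plane in which the integral
converges. Multiplication of $\varphi$ by $e^{cw}$ translates $K(\varphi)$ by $c$,
and the substitution $w\mapsto cw$ multiplies it by $c$. The diagram of a sum lies
in the convex hull of the diagrams of the summands.

\begin{lemma}\label{lem:PL}
Let $F$ be entire of order less than $1/2$, and let $b\ge0$. If $|F|\le ce^{bh}$
on $\bR_+$, then $|F|\le ce^{bh}$ in $\bC$. If $|F|\preceq e^{bh}$ on $\bR_+$,
then $|F|\preceq e^{bh}$ in $\bC$. In particular, if $F$ is polynomially bounded
on a ray, it is a polynomial.
\end{lemma}

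\begin{proof}
Apply the Phragm\'en--Lindel\"of principle in $\bC\setminus\bR_+$ to the function
$F(\l)\exp(-2b\kappa(-\l)^{1/3})\,(1+(-\l)^{1/3})^{-3N}$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $t_n=(2\pi n+\gamma+o(1))^3$, $n\ge n_0$, be distinct and nonzero, and let
$P(\l)=\prod(1-\l/t_n)$. Then $|P|\preceq e^h$ and $|P(\l)/(\l-t_n)|\preceq e^h$ in
$\bC$, uniformly in $n$. Moreover, $e^h\preceq|P|$ at distance at least $1$ from
$\{t_n\}$, and $e^h\preceq|P'|$ on $\{t_n\}$.
\end{lemma}

\begin{proof}
Write $\l=(2\pi w)^3$ with $|\arg w|\le\pi/3$. Then
$h(\l)=\pi\Re w/\sqrt3+\pi|\Im w|$. For $t_n=(2\pi n)^3$, $n\ge1$, we have
$P=\prod_j\Gamma(1-\om^jw)^{-1}$. By the reflection and Stirling formulas, $|P|$
equals $|\sin\pi w|\,e^{\pi\Re w/\sqrt3}$ up to a power of $|w|$.

In general, the ratio of the $n$th factor to the $n$th factor of this model
product is $1+O\bigl(|w|^3/(n|n^3-w^3|)\bigr)$. Apart from boundedly many $n$,
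which are small or close to $w$, these errors are less than $1/2$, and their sum is
$O(\log|w|)$. At distance at least $1$ from the zeros of both products, the
remaining factors contribute a power of $|\l|$. This gives the two-sided estimate
at such points. The other assertions follow from the maximum principle, applied to
$P$, to $P/(\l-t_n)$ and to their reciprocals in discs of bounded radius, on which
$h$ varies by $O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMO} A.~V.~Agibalova, A.~A.~Lunyov, M.~M.~Malamud and L.~L.~Oridoroga,
\emph{Completeness property of one-dimensional perturbations of normal and spectral
operators generated by first order systems}, arXiv:1807.05345.

\bibitem{Akh17} A.~M.~Akhtyamov, \emph{On the spectrum of an odd-order differential
operator}, Math. Notes \textbf{101} (2017), 755--758.

\bibitem{Akh18} A.~M.~Akhtyamov, \emph{Degenerate boundary conditions for a
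third-order differential equation}, Differ. Equ. \textbf{54} (2018), 419--426.

\bibitem{BarYak16} A.~D.~Baranov and D.~V.~Yakubovich, \emph{Completeness and spectral
synthesis of nonselfadjoint one-dimensional perturbations of selfadjoint operators},
Adv. Math. \textbf{302} (2016), 740--798.

\bibitem{BorSod98} A.~Borichev and M.~Sodin, \emph{The Hamburger moment problem and
weighted polynomial approximation on discrete subsets of the real line}, J. Anal.
Math. \textbf{76} (1998), 219--264.

\bibitem{Ham51} H.~Hamburger, \emph{\"Uber die Zerlegung des Hilbertschen Raumes durch
vollstetige lineare Transformationen}, Math. Nachr. \textbf{4} (1951), 56--69.

\bibitem{Hop19} J.~W.~Hopkins, \emph{Some convergent developments associated with
irregular boundary conditions}, Trans. Amer. Math. Soc. \textbf{20} (1919), 245--259.

\bibitem{Kel71} M.~V.~Keldysh, \emph{On the completeness of the eigenfunctions of some
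classes of non-selfadjoint linear operators}, Russian Math. Surveys \textbf{26}:4
(1971), 15--44.

\bibitem{Koo88} P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge Univ. Press, 1988.

\bibitem{Lev80} B.~Ya.~Levin, \emph{Distribution of Zeros of Entire Functions},
Amer. Math. Soc., Providence, RI, 1980.

\bibitem{LunMal23} A.~A.~Lunyov and M.~M.~Malamud, \emph{On the trace formulas and
completeness property of root vectors systems for $2\times2$ Dirac type operators},
arXiv:2312.15933.

\bibitem{Mak14} A.~S.~Makin, \emph{On the completeness of the system of root functions
of the Sturm--Liouville operator with degenerate boundary conditions}, Differ. Equ.
\textbf{50} (2014), 835--839.

\bibitem{Mak14b} A.~S.~Makin, \emph{On an inverse problem for the Sturm--Liouville
operator with degenerate boundary conditions}, Differ. Equ. \textbf{50} (2014),
1402--1406.

\bibitem{Mal08} M.~M.~Malamud, \emph{On the completeness of the system of root vectors
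of the Sturm--Liouville operator with general boundary conditions}, Funct. Anal. Appl.
\textbf{42} (2008), 198--204.

\bibitem{MalOri12} M.~M.~Malamud and L.~L.~Oridoroga, \emph{On the completeness of root
subspaces of boundary value problems for first order systems of ordinary differential
equations}, J. Funct. Anal. \textbf{263} (2012), 1939--1980.

\bibitem{Mar86} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications},
Birkh\"auser, Basel, 1986.

\bibitem{Nai67} M.~A.~Naimark, \emph{Linear Differential Operators}, Part I, Ungar,
New York, 1967.

\bibitem{Ryk22} V.~S.~Rykhlov, \emph{On the completeness of eigenfunctions of one
5th-order differential operator}, Sovrem. Mat. Fundam. Napravl. \textbf{68}:2 (2022),
338--375.

\bibitem{SavShk20} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{Asymptotic analysis of
solutions of ordinary differential equations with distribution coefficients}, Sb. Math.
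\textbf{211} (2020), 1623--1659.

\bibitem{Shk76} A.~A.~Shkalikov, \emph{The completeness of eigenfunctions and associated
functions of an ordinary differential operator with irregular-separated boundary
conditions}, Funct. Anal. Appl. \textbf{10} (1976), 305--316.

\bibitem{Shk83} A.~A.~Shkalikov, \emph{Boundary value problems for ordinary differential
equations with a parameter in the boundary conditions}, J. Soviet Math. \textbf{33}
(1986), 1311--1342.

\end{thebibliography}

\end{document}
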